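\documentclass[reqno,12pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Hilb}{\operatorname{Hilb}}
\newcommand{\Def}{\operatorname{Def}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\sabs}[1]{\lvert {#1} \rvert}
\newcommand{\snorm}[1]{\lVert {#1} \rVert}

\newcommand{\C}{{\mathbb{C}}}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\bB}{{\mathbb{B}}}
\newcommand{\bP}{{\mathbb{P}}}
\newcommand{\sR}{{\mathcal{R}}}
\newcommand{\sM}{{\mathcal{M}}}
\newcommand{\sN}{{\mathcal{N}}}
\newcommand{\sO}{{\mathcal{O}}}
\newcommand{\sU}{{\mathcal{U}}}
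\newcommand{\sW}{{\mathcal{W}}}
\newcommand{\fp}{{\mathfrak{p}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}


\title{Murphy's law for proper maps of balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the moduli spaces of rational proper maps of balls have
arbitrary singularities.  For each fixed $n \geq 4$, every germ of a complex
variety defined over the integers occurs, up to a smooth factor, as a germ of
the space of spherical equivalence classes of rational proper maps
$\bB_n \to \bB_N$ for some $N$.  To do so we attach to a smooth subvariety of
$\bP^n$ of large codimension a proper map of balls, and we show that the
deformations of the map, with no restriction on their degree, are governed by
the Hilbert scheme of the subvariety.  It follows that for some $N$ no
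countable list of normal forms depending rationally on free parameters can
classify the maps.  If $n$ is allowed to grow, then arbitrary singularities
already occur in the spaces of maps of degree three.
\end{abstract}

\maketitle

\section{Introduction} \label{section:intro}

Write $\bB_n$ for the unit ball of $\C^n$.  The proper holomorphic self-maps
of $\bB_1$ are the finite Blaschke products, and for $n \geq 2$ those of
$\bB_n$ are the automorphisms, by Alexander~\cite{Alexander}.  Many more maps
appear once the target is a ball $\bB_N$ of larger dimension.
Forstneri\v{c}~\cite{Forstneric} proved that for $n \geq 2$ those that are
smooth up to the boundary are rational, with degree bounded in terms of $n$
and $N$.  They therefore depend on finitely many parameters, and one of the
main goals of the subject has been to list them up to \emph{spherical
equivalence}, that is, up to composition with automorphisms of the two balls.
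The book of D'Angelo~\cite{DAngelo:book} is a general reference.

Such lists exist in low codimension.  There is a single class for
$n \leq N < 2n-1$ (Faran~\cite{Faran:gap}, Huang~\cite{Huang}), there are four
for $(n,N)=(2,3)$ (Faran~\cite{Faran:B2B3}), and there are two for $N=2n-1$
and $n \geq 3$ (Huang--Ji~\cite{HuangJi}).  See \cite{Hamada,HJY} for larger
$N$, and \cite{DL} for the continuous families that begin at $N=2n$.
Lebl~\cite{Lebl:normal} listed all maps of degree two: they are equivalent to
monomial maps, with parameters in a simplex.  In~\cite{Lebl:exhaustion} he
found a normal form in every degree up to unitary transformations, using the
critical point of an exhaustion function.  That normal form reduces the
equivalence problem to a compact group, but it does not say which maps exist
for a given $N$.  For cubic maps from $\bB_2$, the possible denominators and
target dimensions were recently found in~\cite{Cubic}.

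In this paper we show that the general classification problem contains the
moduli problems of projective geometry, and so it has no answer of the kind
found in the cases above.

Let $\sR(n,N)$ be the set of rational proper maps $\bB_n \to \bB_N$, with the
topology of uniform convergence on compact subsets.  Call a function on an
open subset of $\sR(n,N)$ \emph{analytic} if it is locally a real-analytic
function of finitely many Taylor coefficients of the map at the origin.  Let
$\sM(n,N)$ be the quotient of $\sR(n,N)$ by spherical equivalence; a function
on it is analytic if its pullback is.  An isomorphism of germs is a
homeomorphism that identifies the analytic functions.  Complex varieties and
schemes are regarded here as real-analytic sets, so nilpotents are ignored.
Two germs $(X,x)$ and $(Y,y)$ are \emph{stably isomorphic} if
\begin{equation}
(X,x) \times (\R^i,0) \cong (Y,y) \times (\R^j,0)
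\qquad \text{for some $i$ and $j$.}
\end{equation}

\begin{thm} \label{thm:murphy}
Fix $n \geq 4$.  Suppose $Y \subset \C^m$ is the common zero set of a
collection of polynomials with integer coefficients and $0 \in Y$.  Then there
exist $N$ and a rational proper map $f \colon \bB_n \to \bB_N$ such that the
germ of $\sR(n,N)$ at $f$ and the germ of $\sM(n,N)$ at $[f]$ are both stably
isomorphic to $(Y,0)$.
\end{thm}

For instance, any number of branches of the moduli space can meet at one map,
in any configuration defined over the integers.  The theorem describes a full
neighborhood of $f$: we do not restrict the degree of the nearby maps.  In the
terminology of Vakil~\cite{Vakil}, who built on the universality theorem of
Mn\"ev~\cite{Mnev}, the spaces of proper maps satisfy \emph{Murphy's law} up
to nilpotents.  The theorem comes from the following relation between proper
maps and the Hilbert scheme $\Hilb(\bP^n)$, which parametrizes the closed
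subschemes of $\bP^n$.

\begin{thm} \label{thm:hilb}
Suppose $Z \subset \bP^n$ is a smooth connected projective variety that lies
in no hyperplane, with $\codim Z \geq 3$ and $\codim Z \geq \dim Z$.  Then,
after a projective transformation of $Z$, there exist $N$ and
$f \in \sR(n,N)$ with the following properties.
\begin{enumerate}[(i)]
\item
The germ of $\sR(n,N)$ at $f$ is stably isomorphic to the germ of
$\Hilb(\bP^n)$ at $Z$.
\item
Every $F$ near $f$ determines a smooth variety $Z_F \subset \bP^n$, with
$Z_f = Z$.  Spherically equivalent maps give projectively equivalent
varieties, and $F \mapsto Z_F$ takes each neighborhood of $f$ onto a
neighborhood of $Z$ in $\Hilb(\bP^n)$.
\item
If only finitely many projective transformations preserve $Z$, then the germ
of $\sM(n,N)$ at $[f]$ is also stably isomorphic to the germ of
$\Hilb(\bP^n)$ at $Z$.
\end{enumerate}
\end{thm}

So every smooth projective variety is a spherical invariant of some proper map
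of balls, and every smooth curve already arises from $\bB_4$.  This fact limits
what a list of normal forms can do.  Following \cite{Lebl:exhaustion}, we call
$\sabs{g}^2-\snorm{p}^2$ the \emph{underlying form} of a map $\frac{p}{g}$.  A
\emph{rational family} in $\sR(n,N)$ is a family of maps $\frac{p_t}{g_t}$,
with $g_t(0) \neq 0$ and $t$ in an open set $\Omega \subset \R^m$, $m \geq 0$,
such that $\sabs{g_t}^2-\snorm{p_t}^2$ is a polynomial whose coefficients are
rational functions of $t$ without poles in $\Omega$.  The maps themselves may
involve radicals.  Faran's list and the list of quadratic maps are finite
unions of rational families.

\begin{cor} \label{cor:nolist}
For every $n \geq 4$ there exists an $N$ such that no countable union of
rational families in $\sR(n,N)$ meets every spherical equivalence class.
\end{cor}

The maps above have high degree.  If we fix the degree rather than the source
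dimension, then the same behavior starts right after the quadratic case.

\begin{thm} \label{thm:cubic}
Suppose $Y$ is as in Theorem~\ref{thm:murphy}.  There exists a constant $k$
such that for all large $n$ there is an $N < kn$ and a map $f \in \sR(n,N)$
for which the germ of $\sR(n,N)$ at $f$ is stably isomorphic to $(Y,0)$, and
all maps near $f$ have degree~$3$.
\end{thm}

Let us describe the maps.  Suppose $x=(1,x')$ is a column of $k$ rational
functions and $\Theta$ is a constant unitary matrix such that
\begin{equation} \label{eq:intro}
\Theta \bigl(z \otimes x(z)\bigr) = \bigl(x'(z),\, 0,\, f(z)\bigr) .
\end{equation}
Taking norms gives $1-\snorm{f}^2 = (1-\snorm{z}^2)\snorm{x}^2$, so $f$ takes
the sphere to the sphere.  As an example, let $n=2$ and $x = (1,z_1,z_2)$.  A
unitary matrix turns the six entries of $z \otimes x$ into
\begin{equation}
z_1, \quad z_2, \quad 0, \quad z_1^2, \quad \sqrt{2}\, z_1z_2, \quad z_2^2 ,
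\end{equation}
and $f$ is the homogeneous quadratic map.  In general, the first $k-1$
equations in \eqref{eq:intro} determine $x$.  A zero entry is then one
equation too many, and it says that a certain $k \times k$ matrix of linear
forms has identically zero determinant.  Such a matrix has two kernels.  In our
construction the right kernel is $x$, and the left kernel consists of the
equations of $Z$.  The key point, proved in section~\ref{section:nearby}, is
that under a condition on the base locus of $x$, \emph{every} proper map near
$f$ with the same target dimension arises in the same way.

Several of the tools are borrowed.  Formula \eqref{eq:intro}, and the way we
recover $\Theta$ from $f$, are the transfer function realization of
Ball--Trent--Vinnikov~\cite{BTV}.  Lemma~\ref{lemma:riccati} is a variant of the
usual monotone iteration for Riccati equations, see \cite{LR}.
Lemma~\ref{lemma:rank} is an analogue for quotient rings of Huang's
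lemma~\cite{Huang}.  The singular Hilbert schemes come from
Vakil~\cite{Vakil} and Fantechi--Pardini~\cite{FP}, and we pass from $\sR$ to
$\sM$ using the exhaustion function of \cite{Lebl:exhaustion}.  The closest
earlier result on singularities that we know is due to della
Sala--Lamel--Reiter~\cite{DLR}, who constructed real-analytic target
hypersurfaces for which the mapping locus is singular.  Here both
hypersurfaces are spheres.

Finally, we remark that our results are local, that we make no attempt to
find the least $N$, and that we do not know whether Theorem~\ref{thm:murphy}
holds for $n=2$ or $n=3$.

\section{Preliminaries on proper maps of balls}

From now on $n \geq 2$.  Let $R = \C[z_0,\ldots,z_n]$, let $R_j$ be its part
of degree $j$, and write $z = (z_1,\ldots,z_n)$.  We identify $\C^n$ with the
chart $z_0=1$ of $\bP^n$, and we put
\begin{equation}
\rho = \sabs{z_0}^2 - \snorm{z}^2, \qquad
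\ell_w = z_0\bar{w}_0 - z_1 \bar{w}_1 - \cdots - z_n\bar{w}_n
\quad \text{for } w \in \C^{n+1} .
\end{equation}

A \emph{hermitian form} on a finite dimensional complex vector space $E$ will
mean a hermitian tensor $t = \sum t_{ij}\, m_i \otimes \bar{m}_j$ in
$E \otimes \bar{E}$.  Its \emph{range} is the least subspace $E'$ with
$t \in E' \otimes \bar{E}'$, and its \emph{rank} is $\dim E'$.  A linear map
carries hermitian forms to hermitian forms and does not increase rank.  A real
polynomial of bidegree $(j,j)$ is a hermitian form on $R_j$.  If $S$ is a
graded quotient of $R$ and $t$ is a hermitian form on $S_j$, then $\rho t$ is a
hermitian form on $S_{j+1}$.

Suppose $f = \frac{p}{g} \in \sR(n,N)$ has degree $d$ and is in lowest terms.
Homogenize $p$ and $g$ to degree $d$.  The underlying form has rank at most
$N+1$, and it factors as
\begin{equation}
\sabs{g}^2 - \snorm{p}^2 = \rho\, q .
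\end{equation}
We call $q$ the \emph{quotient form} of $f$.  It is defined up to a positive
constant.  Automorphisms of balls are given by matrices that preserve the
defining forms.  So an automorphism of the target does not change $q$, and an
automorphism of the source changes $q$ by a linear substitution.

We need the following part of \cite[Theorem 1.2]{Lebl:exhaustion}.  If $d>1$,
then the function $\Lambda_f = q/\rho^{d-1}$ on $\bB_n$ tends to $+\infty$ at
the boundary and has exactly one critical point, which is its minimum.  If
$F = \tau \circ f \circ \psi$ for automorphisms $\tau$ and $\psi$, then
$\Lambda_F$ is a constant multiple of $\Lambda_f \circ \psi$.

If we normalize by $g(0)=1$, then $(p,g)$ is the only pair of degree at most
$d$ for which $gf-p$ vanishes to order $2d+1$ at the origin.  This condition is
a linear system.  Hence on an open subset of $\sR(n,N)$ where the degree is
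constant, the analytic functions are the real-analytic functions of the
coefficients of $p$ and $g$.  In general the degree can drop in a limit, and
then a common factor appears.

\begin{lemma} \label{lemma:limit}
Suppose $F_\nu \to f$ in $\sR(n,N)$, and let $q$ be the quotient form of $f$.
After passing to a subsequence, there are an integer $e$, a homogeneous
polynomial $h \neq 0$, and hermitian forms $q_\nu \to \sabs{h}^2 q$ on $R_e$
such that $q_\nu$ is a quotient form of $F_\nu$ times a power of
$\sabs{z_0}^2$.
\end{lemma}

\begin{proof}
By \cite{Forstneric}, the degrees of $f$ and the $F_\nu$ are bounded, say by
$e+1$.  Write $F_\nu = \frac{p_\nu}{g_\nu}$ in lowest terms with
$g_\nu(0)=1$.  As $g_\nu$ has no zeros in the ball, factoring it on lines
through the origin gives $\snorm{p_\nu} \leq \sabs{g_\nu} \leq 2^{e+1}$ on
$\bB_n$.  Homogenize to degree $e+1$ and pass to a subsequence along which the
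coefficients converge.  The limit is a nonzero pair that represents $f$, so it
is $(hp,hg)$ for some $h$.  Let
$q_\nu = (\sabs{g_\nu}^2-\snorm{p_\nu}^2)/\rho$.
\end{proof}

\section{Maps from singular matrices of linear forms} \label{section:matrices}

Fix $s \geq k \geq 2$ and put
\begin{equation}
c = s-k+1, \qquad N = nk-s .
\end{equation}
Let $\Sigma$ be the variety of $s \times k$ matrices of linear forms in
$z_0,\ldots,z_n$ that have rank at most $k-1$ at every point.  The group
$G = GL_s(\C) \times GL_k(\C)$ acts on $\Sigma$ by row and column operations.
If $P \in \Sigma$ has generic rank $k-1$, then its kernel is spanned by a
column $u$ of homogeneous polynomials with no common factor.  A \emph{linear
syzygy} of $u$ is a row $\lambda$ of linear forms with $\lambda u = 0$.
Throughout this section and the next, $P \in \Sigma$ satisfies:
\begin{enumerate}[(A)]
\item \label{A}
$P$ has rank $k-1$ outside a subset of $\bP^n$ of codimension at least $2$.
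\item \label{B}
The entries of $u$ are linearly independent, and the rows of $P$ are a basis
of the linear syzygies of $u$.
\end{enumerate}
Let $b$ be the degree of $u$ and let $I$ be the ideal generated by its
entries.  By (\ref{B}),
\begin{equation} \label{eq:dims}
\dim I_b = k, \qquad \dim I_{b+1} = (n+1)k-s = N+k .
\end{equation}

Each choice of $k-1$ rows of $P$ gives a column of signed maximal minors, which
is a multiple of $u$.  So the matrix of all these minors is $uv$, where $v$ is
a row of polynomials of degree $k-1-b$.  By (\ref{A}), the entries of $v$ have
no common factor.

\begin{lemma} \label{lemma:kernel}
For $P' \in \Sigma$ near $P$, the matrix of minors factors as $u'v'$, where
$u'$ and $v'$ have the same degrees as $u$ and $v$, are close to them, and each
have no common factor.  They can be chosen to depend holomorphically on $P'$.
The matrix $P'$ also satisfies \textup{(\ref{A})} and \textup{(\ref{B})}.
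\end{lemma}

\begin{proof}
Suppose $P_\nu \to P$ in $\Sigma$, and factor the matrix of minors as
$u_\nu v_\nu$, where $u_\nu$ has no common factor and coefficient vector of
norm one.  Along a subsequence the degrees are constant and the factors
converge, to a factorization of $uv$.  As the entries of $uv$ have no common
factor, the limits are constant multiples of $u$ and $v$.  This proves the
statement on degrees and closeness, and having no common factor is an open
condition.  Up to a scalar, $u'$ is the only solution of degree $b$ of the
linear system $P'u'=0$, so it can be chosen holomorphic in $P'$, and then so
is $v'$.  Condition (\ref{B}) persists because the dimension of the space of
linear syzygies is upper semicontinuous.
\end{proof}

Write a column $y$ with $k$ entries as $(y_1,y')$, and write
$z \otimes y = (z_1y,\ldots,z_ny)$.  If $P$ has rank $k-1$ at the point
$(1,0,\ldots,0)$, then row and column operations bring it to the form
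\begin{equation} \label{eq:form}
P y =
\begin{bmatrix} z_0 y' - T(z \otimes y) \\ K (z \otimes y) \end{bmatrix} ,
\end{equation}
where $T$ and $K$ are constant matrices with $k-1$ and $c$ rows.  On the chart
$z_0=1$, the column $x = u/u_1 = (1,x')$ is then the unique solution near the
origin of
\begin{equation} \label{eq:x}
x' = T(z \otimes x) ,
\end{equation}
and it satisfies $K(z \otimes x) = 0$.  We say that the linear coordinates
$z_0,\ldots,z_n$ are \emph{adapted} if $P$ can be brought to the form
\eqref{eq:form} with $\snorm{T} < 1$.  Replacing $z$ by $\epsilon z$ multiplies
$T$ by $\epsilon$, so the adapted coordinate systems form a nonempty open set.
We say that $P$ is in \emph{unitary form} if it is as in \eqref{eq:form} and
the rows of $T$ and $K$ together are orthonormal.

\begin{lemma} \label{lemma:riccati}
In adapted coordinates, row and column operations bring $P$ to unitary form.
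\end{lemma}

\begin{proof}
Let $B \geq 0$ be a hermitian matrix of size $k-1$.  For a row
$\eta = (\eta_1,\ldots,\eta_n)$ with $\eta_j \in \C^k$, put
$\snorm{\eta}_B^2 = \sum_j \eta_j \diag(1,B) \eta_j^*$.  Define a hermitian
matrix $\Phi(B) \geq 0$ by
\begin{equation}
\xi \, \Phi(B) \, \xi^* = \min_{t \in \C^c} \snorm{\xi T + tK}_B^2
\qquad \text{for rows } \xi \in \C^{k-1} .
\end{equation}
The map $\Phi$ is monotone and $\Phi(\mathbf{1}) \leq TT^* \leq \mathbf{1}$,
where $\mathbf{1}$ is the identity.  So the iterates $\Phi^m(\mathbf{1})$
decrease to a limit $B$.  Two infima can be taken in either order, and hence
$\Phi(B) = B$.

We claim that $B > 0$.  If $\xi B \xi^* = 0$, then for some $t$ we have
$\xi T + tK = (\eta_1,\ldots,\eta_n)$, where $\eta_j = (0,\xi_j)$ and
$\xi_j B \xi_j^* = 0$.  By \eqref{eq:x}, $\xi x' = \sum_j z_j\, \xi_j x'$.
Iterating, we find that $\xi x'$ vanishes to infinite order at the origin, so
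$\xi = 0$ by (\ref{B}).

Change the variables $y'$ to $B^{-1/2}y'$, and multiply the first $k-1$ rows of
$P$ by $B^{-1/2}$ to restore \eqref{eq:form}.  Now
$\Phi(\mathbf{1}) = \mathbf{1}$.  That is, the projections of the rows of $T$
orthogonal to the rows of $K$ are orthonormal.  Replace the rows of $T$ by
these projections, and orthonormalize the rows of $K$, which are independent by
(\ref{B}).  Both steps are row operations.
\end{proof}

Assume from now on that $P$ is in unitary form.  Write
$T = (T_1,\ldots,T_n)$ and $T_j = (t_j,A_j)$, where $t_j$ is a column and $A_j$
is a square matrix.  Put $\Psi(X) = \sum_j A_j X A_j^*$.

\begin{lemma} \label{lemma:stable}
The spectral radius of $\Psi$ is less than $1$, and
$\mathbf{1} - \sum_j z_jA_j$ is invertible for all $z \in \overline{\bB_n}$.
\end{lemma}

\begin{proof}
As $TT^* = \mathbf{1}$, we have
\begin{equation}
\mathbf{1} - \Psi^m(\mathbf{1}) =
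\sum_{i < m} \Psi^i \Bigl( \sum_j t_jt_j^* \Bigr) .
\end{equation}
The range of the right side is spanned by the vectors
$A_{j_1}\cdots A_{j_i}t_j$ with $i<m$.  By \eqref{eq:x}, it contains the Taylor
coefficients of $x'$ up to order $m$, and by (\ref{B}) these span $\C^{k-1}$
when $m$ is large.  For such $m$ we get $\snorm{\Psi^m(\mathbf{1})} < 1$.  As
$\Psi$ preserves positivity, the first claim follows.  Let
$A = \sum_j z_jA_j$ with $\snorm{z} \leq 1$.  The Cauchy--Schwarz inequality
gives $AXA^* \leq \Psi(X)$ for $X \geq 0$.  Thus
$A^m (A^m)^* \leq \Psi^m(\mathbf{1})$, and $\snorm{A^m} < 1$.
\end{proof}

Complete $T$ and $K$ to a unitary matrix $\Theta$ of size $nk$ by adding a
block $D$ of $N$ rows.  Define
\begin{equation}
f = F_\Theta = D(z \otimes x) .
\end{equation}
By Lemma~\ref{lemma:stable}, $x$ and $f$ are holomorphic near
$\overline{\bB_n}$.  As $\Theta(z \otimes x) = (x',0,f)$, we have
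\begin{equation} \label{eq:identity}
1 - \snorm{f}^2 = (1-\snorm{z}^2) \snorm{x}^2 .
\end{equation}
So $f \in \sR(n,N)$ and $f(0)=0$.  In homogeneous terms,
$f = D(z \otimes u)/(z_0u_1)$, with underlying form $\rho\snorm{u}^2$.  A
common factor of this numerator and denominator would divide
$\ell_w \sum_i \overline{u_i(w)}\, u_i$ for every $w$, and therefore it would
divide every $u_i$.  Thus \emph{$f$ has degree $b+1$ and quotient form
$\snorm{u}^2$}.

Let $\sN$ be the manifold of all matrices of the form \eqref{eq:form} in which
the rows of $T$ and $K$ are orthonormal.  Let $\sU$ be the set of unitary
matrices $\Theta'$ whose first $s$ rows give an element of $\sN \cap \Sigma$.
By Lemma~\ref{lemma:kernel}, the construction above applies to every
$\Theta' \in \sU$ near $\Theta$.  The next lemma says that requiring the
unitary form does not change the local structure of $\Sigma$.

\begin{lemma} \label{lemma:transverse}
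The action map $G \times (\sN \cap \Sigma) \to \Sigma$ is, near
$(\mathbf{1},P)$, isomorphic to a projection $\Sigma \times \R^j \to \Sigma$.
In particular, $(\sU,\Theta)$ is stably isomorphic to $(\Sigma,P)$.
\end{lemma}

\begin{proof}
Near $P$, the variety $\Sigma$ lies in the manifold $\mathcal{P}$ of matrices
of linear forms that have rank exactly $k-1$ at $(1,0,\ldots,0)$.  We show that
$G \times \sN \to \mathcal{P}$ is a submersion at $(\mathbf{1},P)$.  The first
claim then follows, as the preimage of $\Sigma$ is
$G \times (\sN \cap \Sigma)$.  The second follows too, as $\sU$ is a bundle over
$\sN \cap \Sigma$ with fiber $U(N)$.

The group $G$ is transitive on constant matrices of rank $k-1$.  So it is
enough to show that the infinitesimal operations preserving the form
\eqref{eq:form} can produce every hermitian variation of the Gram matrix of the
rows of $T$ and $K$.  For a matrix $\alpha$ of size $k-1$, let $\hat{\alpha}$ be
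the block diagonal matrix with $n$ blocks equal to $\diag(0,\alpha)$.  We may
use the operations
\begin{equation}
\delta T = -\alpha T + T\hat{\alpha} + \beta K, \qquad
\delta K = \gamma K + K \hat{\alpha} ,
\end{equation}
where $\alpha$, $\beta$, $\gamma$ are arbitrary matrices of the appropriate
sizes.  With $\sigma = \alpha+\alpha^*$, they give
\begin{equation}
\delta(TT^*) = \Psi(\sigma) - \sigma, \qquad
\delta(TK^*) = \beta + T\hat{\sigma}K^*, \qquad
\delta(KK^*) = \gamma+\gamma^* + K\hat{\sigma}K^* .
\end{equation}
By Lemma~\ref{lemma:stable} we can solve for $\sigma$, and then for $\beta$ and
$\gamma$.
\end{proof}

\section{The nearby maps} \label{section:nearby}

We wish to show that all maps near $f$ come from matrices near $P$.  For
irreducible subvarieties $V$ and $V'$ of $\bP^n$, restrict the linear forms
$\ell_w$, $w \in V$, to $V'$.  Let $\delta(V,V')$ be the dimension of the set
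of nonzero restrictions, taken up to scalars.  If there are none, put
$\delta(V,V')=-1$.  By an \emph{associated variety} of $I$ we mean the zero set
in $\bP^n$, possibly empty, of an associated prime of $R/I$.  Our last
hypothesis is:
\begin{enumerate}[(A)]
\setcounter{enumi}{2}
\item \label{C}
$\delta(V,V') \geq c$ whenever each of $V$ and $V'$ is either an associated
variety of $I$ or an irreducible hypersurface.
\end{enumerate}
This condition is not affected by row and column operations.  The
hypersurfaces are included in order to handle the factor $h$ of
Lemma~\ref{lemma:limit}.

\begin{thm} \label{thm:local}
Suppose $P$ is in unitary form and satisfies \textup{(\ref{A})},
\textup{(\ref{B})}, and \textup{(\ref{C})}, and let $f = F_\Theta$.  Then:
\begin{enumerate}[(i)]
\item
The germ of $\sR(n,N)$ at $f$ is stably isomorphic to $(\Sigma,P)$.
\item
Every $F \in \sR(n,N)$ near $f$ has degree $b+1$, and its quotient form is
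$\snorm{u'}^2$, where $u'$ spans the kernel of some $P' \in \Sigma$ near $P$.
As $F$ runs over any neighborhood of $f$, the $G$-orbits of these $P'$ cover a
neighborhood of $P$.
\end{enumerate}
\end{thm}

We start with a lower bound on rank that holds modulo $I$.

\begin{lemma} \label{lemma:rank}
Assume \textup{(\ref{C})}.  Let $h \neq 0$ be a homogeneous polynomial and let
$S = R/hI$.  If $t$ is a nonzero hermitian form on $S_e$, then the form
$\rho t$ on $S_{e+1}$ has rank greater than $c$.
\end{lemma}

\begin{proof}
The exact sequence $0 \to R/I \to S \to R/(h) \to 0$ shows that every
associated prime of $S$ defines one of the varieties in (\ref{C}).  Suppose
$M \subset S$ is a nonzero graded submodule, and let $\fp$ be a minimal prime of
its support.  Then $\fp$ is an associated prime of $S$, and $M/\fp M$ has
positive rank over $R/\fp$ by Nakayama's lemma.  Hence there is a nonzero
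homogeneous $R$-linear map $M \to R/\fp$.  We use this fact twice.

Write $t = \sum t_{ij}\, m_i \otimes \bar{m}_j$ with the $m_i$ independent and
$[t_{ij}]$ invertible.  Let $M$ be generated by the $m_i$, and choose a nonzero
$\varphi \colon M \to R/\fp$ as above.  Let $V$ be the variety of $\fp$.  For
$w$ in the cone over $V$, put
\begin{equation}
\xi_w = \sum_{i,j} t_{ij}\, \overline{\varphi(m_j)(w)}\; m_i \in S_e .
\end{equation}
Then $\xi_w \neq 0$ for general $w$.  Apply the conjugate of the functional
$m \mapsto \varphi(m)(w)$ to the second factor of $\rho t$.  As $\varphi$ is
$R$-linear, the result is $\ell_w\xi_w$.  Hence $\ell_w\xi_w$ lies in the range
$E$ of $\rho t$.

Next let $M'$ be generated by all the $\xi_w$, and choose a nonzero
$\psi \colon M' \to R/\fp'$, with variety $V'$.  For general $w$ we have
$\psi(\xi_w) \neq 0$, and $\ell_w \notin \fp'$ by (\ref{C}).  So the space
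$E' = \psi(E \cap M')$ contains the nonzero multiple $\ell_w\psi(\xi_w)$ of
$\ell_w$.  A nonzero homogeneous element of $R/\fp'$ is divisible by only
finitely many linear forms up to scalars.  Indeed, on the normalization of $V'$
its divisor has finitely many effective subdivisors, and sections with the same
divisor are proportional.  The linear forms that divide some nonzero element of
$E'$ therefore form, up to scalars, a set of dimension at most $\dim E' - 1$.
Thus $c \leq \delta(V,V') \leq \dim E - 1$.
\end{proof}

The next lemma is the only place where we compare $f$ with arbitrary maps.

\begin{lemma} \label{lemma:rigid}
The quotient form of every $F \in \sR(n,N)$ close enough to $f$ is positive
semidefinite of rank $k$.
\end{lemma}

\begin{proof}
Suppose $F_\nu \to f$.  By Lemma~\ref{lemma:limit}, we may assume that
$q_\nu \to \snorm{hu}^2$ as hermitian forms on $R_e$, where $\rho q_\nu$ has
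rank at most $N+1$.  It is enough to show that $q_\nu$ is positive semidefinite
of rank $k$ for all large $\nu$.  Fix decompositions
\begin{equation}
R_e = hI_b \oplus C, \qquad R_{e+1} = hI_{b+1} \oplus C' .
\end{equation}
With respect to the basis $hu$, the block of $q_\nu$ on $hI_b$ tends to the
identity, and the other blocks tend to zero.  Completing the square, we write
\begin{equation}
q_\nu = \snorm{y_\nu}^2 + t_\nu ,
\end{equation}
where $y_\nu$ is a column of $k$ elements of $R_e$ tending to $hu$, and
$t_\nu$ is a hermitian form on $C$ tending to $0$.  We must show that
$t_\nu = 0$ for large $\nu$.  If not, we may assume that
$\epsilon_\nu = \snorm{t_\nu} > 0$ and $t_\nu/\epsilon_\nu \to t \neq 0$.

For any column $y$ of $k$ elements of $R_e$, put
\begin{equation}
\begin{aligned}
\varphi(y) &= \bigl(z_0y_1,\, D(z \otimes y)\bigr), &
\eta(y) &= z_0y' + T(z \otimes y), \\
\gamma(y) &= K(z \otimes y), &
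\beta(y) &= z_0y' - T(z \otimes y) .
\end{aligned}
\end{equation}
Let $J = \diag(1,-1,\ldots,-1)$, of size $N+1$.  As $\Theta$ is unitary,
\begin{equation} \label{eq:split}
\rho\snorm{y}^2 = \langle J\varphi(y),\varphi(y) \rangle
+ \Re \langle \eta(y),\beta(y) \rangle - \snorm{\gamma(y)}^2 .
\end{equation}
The entries of the four columns span the same space as the products $z_jy_i$,
$0 \leq j \leq n$.  For $y=hu$, both $\beta$ and $\gamma$ vanish.  So by
\eqref{eq:dims}, the $N+k$ entries of $\varphi(hu)$ and $\eta(hu)$ are a basis
of $hI_{b+1}$.  Write $\varphi_\nu = \varphi(y_\nu)$, and similarly for the
other columns.  For large $\nu$, we have
\begin{equation} \label{eq:decomp}
R_{e+1} = \operatorname{span}\varphi_\nu \oplus \operatorname{span}\eta_\nu
\oplus C' .
\end{equation}

The column $\gamma_\nu$ has $c$ entries.  By \eqref{eq:split}, the form
\begin{equation}
\rho q_\nu + \snorm{\gamma_\nu}^2 =
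\langle J\varphi_\nu,\varphi_\nu \rangle
+ \Re\langle \eta_\nu,\beta_\nu \rangle + \rho t_\nu
\end{equation}
has rank at most $N+1+c$.  Project it along $\operatorname{span}\eta_\nu$ onto
the other two summands of \eqref{eq:decomp}.  The middle term disappears, and
we are left with a matrix
\begin{equation}
\begin{bmatrix}
J + O(\epsilon_\nu) & O(\epsilon_\nu) \\
O(\epsilon_\nu) & \pi_\nu(\rho t_\nu)
\end{bmatrix}
\end{equation}
of rank at most $N+1+c$, where $\pi_\nu$ is the projection onto $C'$ in
\eqref{eq:decomp}.  The upper left block is invertible of size $N+1$.  Its
Schur complement $\pi_\nu(\rho t_\nu) + O(\epsilon_\nu^2)$ thus has rank at most
$c$.  Divide by $\epsilon_\nu$ and let $\nu \to \infty$.  We find that $\rho t$
has rank at most $c$ modulo $hI_{b+1}$.  But $t$ is nonzero modulo $hI_b$,
which contradicts Lemma~\ref{lemma:rank}.
\end{proof}

We now prove Theorem~\ref{thm:local}.

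\begin{proof}[Proof of Theorem~\ref{thm:local}]
Let $\sR_0 \subset \sR(n,N)$ consist of the maps that fix the origin.
Composing with target automorphisms, we see that $\sR(n,N)$ is isomorphic near
$f$ to $\sR_0 \times \bB_N$.  So consider $F \in \sR_0$ near $f$.  By
Lemma~\ref{lemma:rigid}, and as $F(0)=0$,
\begin{equation} \label{eq:kernelF}
\frac{1-\langle F(z),F(w) \rangle}{1-\langle z,w \rangle}
= 1 + \langle x'_F(z), x'_F(w) \rangle ,
\end{equation}
where $x'_F$ is a column of $k-1$ independent functions vanishing at $0$,
unique up to a unitary matrix.  To make a choice, pick $k-1$ monomials such
that the matrix $M$ of the corresponding Taylor coefficients of $x'$ is
invertible.  Let $M_F$ be the same matrix for $x'_F$.  The product $M_F^*M_F$
can be read off from the Taylor coefficients of \eqref{eq:kernelF}, so it is
close to $M^*M$.  We require that $M_FM^{-1}$ be positive definite.  Then
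$M_F$, and hence each Taylor coefficient of $x'_F$, is an analytic function of
$F$, and $x'_f = x'$.

Put $x_F = (1,x'_F)$.  Equation \eqref{eq:kernelF} says that
\begin{equation}
\bigl\langle z \otimes x_F(z), w \otimes x_F(w) \bigr\rangle
= \langle x'_F(z),x'_F(w) \rangle + \langle F(z),F(w) \rangle .
\end{equation}
Let $E_F \subset \C^{nk}$ be the span of the Taylor coefficients of
$z \otimes x_F$.  There is thus a linear isometry
$E_F \to \C^{k-1} \oplus \C^N$ that takes $z \otimes x_F$ to $(x'_F,F)$.  In
particular, $\dim E_F \leq k-1+N = nk-c$.  By (\ref{B}), the linear syzygies
of $u$ that do not involve $z_0$ are spanned by the rows of $K$, so $E_f$ is the
kernel of $K$ and has dimension $nk-c$.  Consequently $\dim E_F = nk-c$, and a
fixed finite set of Taylor coefficients is a basis of $E_F$ for all $F$ near
$f$.  Choose, analytically in $F$, a matrix $K_F$ with $c$ orthonormal rows and
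kernel $E_F$, with $K_f=K$.  Together with the isometry, it gives a unitary
matrix $\Theta_F \in \sU$.  This matrix depends analytically on $F$, we have
$\Theta_f = \Theta$, and $F = F_{\Theta_F}$.

Conversely, suppose $\Theta' \in \sU$ is near $\Theta$, and let
$F = F_{\Theta'}$.  By \eqref{eq:identity}, the solution of \eqref{eq:x} for
$\Theta'$ is $Wx'_F$ for a unique $W \in U(k-1)$.  After this change of basis,
$\Theta'$ and $\Theta_F$ have the same blocks $T$ and $D$, and their blocks $K$
differ by a unique $W' \in U(c)$.  Both $W$ and $W'$ are analytic in $\Theta'$.
Hence
\begin{equation}
(\sU,\Theta) \cong (\sR_0,f) \times \bigl(U(k-1) \times U(c),\mathbf{1}\bigr) .
\end{equation}
Both items now follow from Lemma~\ref{lemma:transverse} and the description of
$F_{\Theta'}$ in section~\ref{section:matrices}.
\end{proof}

\section{Hilbert schemes} \label{section:hilb}

Let $Z$ be as in Theorem~\ref{thm:hilb}, with codimension $\kappa$ and
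homogeneous ideal $I_Z$.  Note that $\dim Z \geq 1$ and $n \geq 4$.  Choose an
integer $a$ that is at least the Castelnuovo--Mumford regularity of $I_Z$, see
\cite{Eisenbud}.  Let $v = (v_1,\ldots,v_k)$ be a basis of $(I_Z)_a$.  Then $v$
generates the ideal sheaf of $Z$, and all syzygies of $v$ are generated by the
linear ones.  For $Z'$ near $Z$ in $\Hilb(\bP^n)$, the ideal sheaf is again
$a$-regular.  So $(I_{Z'})_a$ and $(I_{Z'})_{a+1} = R_1(I_{Z'})_a$ have
constant dimensions and form vector bundles over the Hilbert scheme.

Let $P$ be a $k \times k$ matrix whose \emph{columns} are general linear
syzygies of $v$.  Then $vP=0$, so $P \in \Sigma$ with
\begin{equation}
s = k, \qquad c = 1, \qquad N = (n-1)k .
\end{equation}

\begin{lemma} \label{lemma:general}
The matrix $P$ satisfies \textup{(\ref{A})} and \textup{(\ref{B})}, and it has
rank $k-\kappa$ at every point of $Z$.  Every associated variety of $I$ has
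codimension $2$ or is equal to $Z$.
\end{lemma}

\begin{proof}
At a point $w$, the values of the linear syzygies of $v$ fill the kernel of the
map from $\C^k$ onto the fiber at $w$ of the ideal sheaf of $Z$.  This kernel
has dimension $k-1$ if $w \notin Z$, and $k-\kappa$ if $w \in Z$.  Among linear
maps from $\C^k$ to a space of dimension $k-j$, those that are not onto have
codimension $j+1$.  As $\dim Z < \kappa+1$, a dimension count gives (\ref{A})
and the claim on the rank.

The rows of the adjugate of $P$ are multiples of $v$, whose entries have no
common factor.  So the adjugate is $uv$, in agreement with the notation of
section~\ref{section:matrices}, and $b = k-1-a$.  Consider the complex
\begin{equation} \label{eq:resolution}
0 \longrightarrow R(-k) \xrightarrow{\; v^t \;} R(-b-1)^k
\xrightarrow{\; P^t \;} R(-b)^k \xrightarrow{\; u^t \;} R .
\end{equation}
The three maps have ranks $1$, $k-1$, and $1$, and their ideals of minors of
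these sizes have codimension at least $3$, $2$, and $1$.  By the criterion of
Buchsbaum--Eisenbud~\cite{BE}, the complex is exact.  In degrees $b$ and $b+1$,
exactness is precisely (\ref{B}).

Let $\fp$ be an associated prime of $R/I$.  Its height is at least $2$, as $u$
has no common factor.  By the Auslander--Buchsbaum formula, its height equals
the projective dimension of $(R/I)_\fp$, which is at most $3$ by
\eqref{eq:resolution}.  If the height is $3$, then $v^t$ does not split at
$\fp$, so $\fp$ contains every $v_i$.  As $Z$ is irreducible and
$\kappa \geq 3$, the variety of $\fp$ is $Z$.
\end{proof}

We still have the freedom to position the ball.

\begin{lemma} \label{lemma:position}
Condition \textup{(\ref{C})} holds in a dense open set of linear coordinate
systems.
\end{lemma}

\begin{proof}
As $c=1$, condition (\ref{C}) asks that the hermitian pairing defined by $\rho$
have rank at least $2$ between the linear spans of $V$ and $V'$ in $\C^{n+1}$.
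By Lemma~\ref{lemma:general}, and as $n \geq 4$, all of these spans have
dimension at least $3$.  If $V$ or $V'$ is a hypersurface, then its span has
codimension at most $1$, and the rank is at least $2$ in any coordinates.  There
are finitely many other pairs.  For each, failure is the vanishing of some
minors of the pairing.  These minors do not vanish on an open set of hermitian
matrices, because such a set is Zariski dense in the space of all complex
matrices.
\end{proof}

\begin{lemma} \label{lemma:bundle}
For $P' \in \Sigma$ near $P$, the entries of $v'$ define a smooth variety $Z'$.
The map $P' \mapsto Z'$ identifies $(\Sigma,P)$ with the product of the reduced
germ of $\Hilb(\bP^n)$ at $Z$ and a smooth germ.
\end{lemma}

\begin{proof}
By Lemma~\ref{lemma:kernel}, $v'$ is holomorphic in $P'$, and $v'P'=0$.  Let
$w \in Z$.  By Lemma~\ref{lemma:general}, some minor of $P'$ of size $k-\kappa$
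is invertible near $(P,w) \in \Sigma \times \bP^n$.  There, the equation
$v'P'=0$ expresses $k-\kappa$ of the entries of $v'$ as combinations of the
other $\kappa$, with holomorphic coefficients.  For $P'=P$, these $\kappa$
entries generate the ideal of $Z$ at $w$, so their differentials are
independent.  Hence $v'=0$ defines a smooth proper family over a neighborhood
of $P$ in $\Sigma$, and we get a holomorphic map $P' \mapsto Z'$ to the Hilbert
scheme.  The $k$ entries of $v'$ are independent, so they are a basis of
$(I_{Z'})_a$.

Now consider the triples that consist of a point $Z'$ of the Hilbert scheme
near $Z$, a basis $v'$ of $(I_{Z'})_a$ up to a common scalar, and a matrix $P'$
whose $k$ columns are linear syzygies of $v'$.  They form a locally trivial
bundle over the Hilbert scheme with smooth fibers.  Every such $P'$ lies in
$\Sigma$, and the first paragraph gives the inverse of the map
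$(Z',v',P') \mapsto P'$.
\end{proof}

We now prove Theorem~\ref{thm:hilb}.

\begin{proof}[Proof of Theorem~\ref{thm:hilb}]
Choose adapted coordinates in which (\ref{C}) holds.  In case (iii), require
also that no nontrivial projective transformation preserving $Z$ preserves the
ball.  This is another dense open condition, as a nonscalar matrix cannot
preserve every hermitian form up to a factor.  Bring $P$ to unitary form by
Lemma~\ref{lemma:riccati}, and let $f = F_\Theta$.  Item (i) follows from
Theorem~\ref{thm:local} and Lemma~\ref{lemma:bundle}.

For $F$ near $f$, define $Z_F$ in three steps.  Take a basis of the range of
the quotient form of $F$.  Take a basis of its linear syzygies, as the rows of a
$k \times k$ matrix.  Take the zero set of the left kernel of this matrix in
degree $a$.  By Theorem~\ref{thm:local}(ii) and Lemma~\ref{lemma:kernel}, the
matrix lies in the $G$-orbit of some $P'$ near $P$, and $Z_F = Z'$.  The three
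steps commute with linear substitutions, and item (ii) follows.

For (iii), let $\Gamma = \Aut(\bB_n) \times \Aut(\bB_N)$.  If
$\tau \circ f \circ \psi = f$, then $\psi$ preserves $Z$, so it is the identity.
The $N+1$ entries of $\varphi(u)$ in the proof of Lemma~\ref{lemma:rigid} are
independent, so the image of $f$ lies in no hyperplane, and $\tau$ is the
identity too.  All maps near $f$ have degree $b+1$.  We may therefore regard
them as points of the projective space of pairs $(p,g)$ of that degree, on
which $\Gamma$ acts analytically.  Let $W$ be a small submanifold through $f$
that is complementary to its orbit.  Near $f$, the action gives an isomorphism
\begin{equation} \label{eq:slice}
\sR(n,N) \cong \Gamma \times \bigl(W \cap \sR(n,N)\bigr) .
\end{equation}
It remains to show that distinct points of $W \cap \sR(n,N)$ near $f$ are
inequivalent, as then this set is isomorphic to a neighborhood of $[f]$ in
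$\sM(n,N)$.

Suppose $F_\nu$ and $F'_\nu = \tau_\nu \circ F_\nu \circ \psi_\nu$ both lie in
$W$ and tend to $f$.  The functions $\Lambda_{F_\nu}$ and $\Lambda_{F'_\nu}$,
suitably scaled, tend to $\Lambda_f$ locally uniformly.  So they have local
minima that tend to the minimum of $\Lambda_f$.  These are their only critical
points, and $\psi_\nu$ takes one to the other.  Hence the $\psi_\nu$ stay in a
compact set.  So do the $\tau_\nu$, as
$\tau_\nu\bigl(F_\nu(\psi_\nu(0))\bigr) = F'_\nu(0)$.  Every limit point of
$(\psi_\nu,\tau_\nu)$ fixes $f$, and so the sequence tends to the identity.  By
\eqref{eq:slice}, $F_\nu = F'_\nu$ for large $\nu$.
\end{proof}

\section{Singularities and lists of normal forms} \label{section:murphy}

We use the following result of Vakil; see item M2a of the main theorem of
\cite{Vakil}, and section~4 of that paper for the vanishing of $H^1$.  Here
$\Def(X)$ is the Kuranishi space of $X$.

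\begin{thm}[Vakil] \label{thm:vakil}
Suppose $Y$ is as in Theorem~\ref{thm:murphy}.  There exists a smooth complex
projective surface $X$ with very ample canonical bundle $\omega_X$ and
$H^1(X,\sO_X)=0$ such that $\Def(X) \times (\C^i,0) \cong (Y,0) \times (\C^j,0)$
for some $i$ and $j$.
\end{thm}

Let $L = \omega_X^{p}$ with $p \geq 2$.  Over any deformation of $X$, the bundle
$L$ extends as a power of the canonical bundle, and the extension is unique as
$H^1(\sO_X)=0$.  Its sections also extend, as $H^1(L)=0$ by Kodaira vanishing.
Thus \emph{adding sections of powers of $\omega_X$ to the data changes the
deformation space only by a smooth factor}.

Vakil passes from surfaces to curves by an argument of
Fantechi--Pardini~\cite{FP}.  That argument also works in a fixed projective
space, and we include it for completeness.

\begin{lemma} \label{lemma:curve}
For every $n \geq 4$, there is a smooth connected curve $Z \subset \bP^n$ of
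genus at least $2$, lying in no hyperplane, such that the germ of
$\Hilb(\bP^n)$ at $Z$ is stably isomorphic to $\Def(X)$.
\end{lemma}

\begin{proof}
Take $p$ large, and let $\phi \colon X \to \bP^n$ be given by $n+1$ general
sections of $L$.  As $n \geq 4$, the map $\phi$ is an immersion, and it is
injective outside a finite set.  Its normal sheaf $\mathcal{E}$ is locally
free.  By Serre duality and Serre vanishing, there is an $m \geq 2$ with
\begin{equation} \label{eq:vanishing}
H^0(\mathcal{E} \otimes L^{-m}) = H^1(\mathcal{E} \otimes L^{-m}) = 0 .
\end{equation}
Let $Z$ be a general curve in $\sabs{L^m}$.  It is smooth and connected, it has
genus at least $2$ by adjunction, and $\phi$ embeds it.  Its image lies in no
hyperplane because $H^0(L^{1-m})=0$.

By the remark above, the deformation space of the triple $(X,\phi,Z)$ is smooth
over $\Def(X)$.  Locally on $X$, a deformation of the triple is a deformation of
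a nested pair of submanifolds of $\bP^n$.  The tangent and obstruction spaces
are therefore $H^0(\mathcal{E}')$ and $H^1(\mathcal{E}')$, where
$\mathcal{E}' = \phi^*T_{\bP^n}/T_X(-\log Z)$.  The forgetful map to the Hilbert
scheme acts on these spaces through the second map in the exact sequence
\begin{equation}
0 \to \mathcal{E} \otimes L^{-m} \to \mathcal{E}' \to N_{Z/\bP^n} \to 0 .
\end{equation}
By \eqref{eq:vanishing}, it is bijective on tangent spaces and injective on
obstruction spaces.  Hence it is smooth, see \cite{Sernesi}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:murphy}]
Take $X$ from Theorem~\ref{thm:vakil} and $Z$ from Lemma~\ref{lemma:curve}.
The projective transformations preserving $Z$ act faithfully on it, so there
are finitely many of them.  Apply items (i) and (iii) of
Theorem~\ref{thm:hilb}.
\end{proof}

The corollary uses a different curve.  By Harris--Mumford~\cite{HM}, the moduli
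space $M_{25}$ of curves of genus $25$ is of general type.  In particular, no
rational map from $\C^m$ to $M_{25}$ is dominant.

\begin{proof}[Proof of Corollary~\ref{cor:nolist}]
Embed a curve $Z$ of genus $25$ in $\bP^n$ by $n+1$ general sections of a line
bundle of large degree.  As $H^1(\sO_Z(1))=0$, the Hilbert scheme is smooth
over the deformation space of $Z$.  Let $f$ and $N$ be given by
Theorem~\ref{thm:hilb}.  Let $\sW$ be the open set of maps that are equivalent
to a map in a small open neighborhood of $f$.  The curves $Z_F$ for
$F \in \sW$ fill a set with nonempty interior in $M_{25}$.

Consider a rational family, with forms $r_t$ and maps $F_t$, $t \in \Omega$.
We claim that $\Omega' = \{ t : F_t \in \sW \}$ is open.  Use target
automorphisms to arrange that $F_t(0)=0$.  Then near the origin
\begin{equation}
\snorm{F_t(z)}^2 = 1 - \frac{r_t(z,\bar{z})\, r_t(0,0)}{\sabs{r_t(z,0)}^2} ,
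\end{equation}
which is continuous in $t$.  So if $t_\nu \to t$, then by Montel's theorem a
subsequence of $F_{t_\nu}$ converges to the composition of $F_t$ with a unitary
matrix.  The claim follows.

For $t \in \Omega'$, the curve $Z_{F_t}$ is obtained from $r_t/\rho$ by the
three steps in the proof of Theorem~\ref{thm:hilb}.  A common factor in $p_t$
and $g_t$ does not affect the syzygies.  Each step computes the range or the
kernel of a matrix that is rational in $t$ and has constant rank on the open
set $\Omega'$.  Therefore $t \mapsto Z_{F_t}$ is the restriction to $\Omega'$
of a rational map from $\C^m$ to $M_{25}$.  Its image lies in a proper
subvariety.  Countably many proper subvarieties cannot cover an open set, so
countably many rational families must miss a class in $\sW$.
\end{proof}

\section{Third degree maps} \label{section:cubic}

For a cubic map we need $b=2$.  We now put the variety into the right kernel of
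$P$ rather than the left.  The number $c$ is then large, and we obtain
(\ref{C}) by adding variables.

Let $X$ be as in Theorem~\ref{thm:vakil}, and embed it in $\bP^m$ by all
sections of $L = \omega_X^p$.  Put $R' = \C[z_0,\ldots,z_m]$, let
$I_X \subset R'$ be the ideal of $X$, and let $A = R'/I_X$.  For large $p$, the
embedding is projectively normal, $I_X$ is generated by quadrics, and their
syzygies are generated by the linear ones, see Ein--Lazarsfeld~\cite{EL}.  We
may also assume that $m \geq 5$, and that
\begin{equation} \label{eq:negative}
H^i(L^{-j}) = H^i(T_X \otimes L^{-j}) = 0
\qquad \text{for } i=0,1 \text{ and all } j \geq 1 .
\end{equation}
Let $u$ be a basis of the $k$ quadrics, and let the $s$ rows of $P$ be a basis
of their linear syzygies.  We have $s \geq k$, since otherwise the module of
syzygies would be free, which is impossible in codimension at least $3$.  Regard
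$P$ as a matrix over $R$, where $n \geq m+c$, so that $I = I_XR$.

\begin{lemma} \label{lemma:cone}
The germ $(\Sigma,P)$ is stably isomorphic to $\Def(X)$.
\end{lemma}

\begin{proof}
The matrix $P$ is a presentation of $I$, so it has rank $k-1$ off the zero set
of $I$.  Thus (\ref{A}) and (\ref{B}) hold.  Let $H$ be the germ at $I$ of the
scheme of homogeneous ideals of $R$ with the same Hilbert function, see
\cite{HS}.  Let $H_0$ be the corresponding germ for $I_X \subset R'$.

For $P' \in \Sigma$ near $P$, take $u'$ from Lemma~\ref{lemma:kernel}.  The
equation $P'u'=0$ lifts a set of generators of the syzygies of $u$.  By the
criterion for flatness in terms of relations \cite{Sernesi}, the ideals $(u')$
form a flat family, and we get a map $\Sigma \to H$.  Conversely, an ideal near
$I$ in $H$ is generated by $k$ quadrics with $s$ independent linear syzygies.
So $\Sigma$ is identified near $P$ with the bundle over the reduction of $H$
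that parametrizes a basis of the quadrics, up to a scalar, and a basis of the
syzygies.

Next we compare $H$ with $H_0$.  Write $y = (z_{m+1},\ldots,z_n)$.  The tangent
space of $H$ is
\begin{equation} \label{eq:tangent}
\Hom_R(I,R/I)_0 = \bigoplus_{j \geq 0} \Hom_{R'}(I_X,A)_{-j} \otimes \C[y]_j ,
\end{equation}
and $\Hom_{R'}(I_X,A)_{-j}$ is contained in $H^0(N_{X/\bP^m} \otimes L^{-j})$.
By \eqref{eq:negative}, the normal bundle sequence and the Euler sequence
identify the latter space with $H^0(L^{1-j})^{m+1}$ for $j \geq 1$.  Hence the
summands with $j \geq 2$ vanish, and the derivations
$\partial/\partial z_0,\ldots,\partial/\partial z_m$ are a basis of
$\Hom_{R'}(I_X,A)_{-1}$.  Let $\mu = (m+1)(n-m)$.  Adding linear forms in $y$ to
$z_0,\ldots,z_m$ defines a map $\iota \colon H_0 \times \C^\mu \to H$, which by
\eqref{eq:tangent} is bijective on tangent spaces.

As $y$ is a regular sequence on $R/I$, setting $y=0$ defines a map
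$\pi \colon H \to H_0$, and $\pi \circ \iota$ is the projection.  Choose
$\chi \colon H \to \C^\mu$ so that $(\pi,\chi) \circ \iota$ is the identity on
the tangent space.  This composition is then an automorphism of the germ
$H_0 \times \C^\mu$, while $(\pi,\chi)$ is a closed embedding.  So $(\pi,\chi)$
is an isomorphism.

Finally, as $X$ is projectively normal, $H_0$ is the germ of $\Hilb(\bP^m)$ at
$X$, by the comparison theorem of Piene--Schlessinger~\cite{PS}.  This germ is
smooth over $\Def(X)$ by the remark after Theorem~\ref{thm:vakil}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cubic}]
The ideal $I$ is prime.  Its variety is a cone over $X$ of dimension $n-m+2$
that spans $\bP^n$.  So all the varieties in (\ref{C}) have dimension at least
$n-m+2$, and their spans have codimension at most $1$.  The map that takes $w$
to the restriction of $\ell_w$ to $V'$ is thus, up to conjugation, an
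isomorphism or a projection from a point.  Hence
$\delta(V,V') \geq n-m+1 \geq c$, and (\ref{C}) holds in any coordinates.

Choose adapted coordinates and bring $P$ to unitary form.  By
Theorem~\ref{thm:local} and Lemma~\ref{lemma:cone}, the germ of $\sR(n,N)$ at
$f = F_\Theta$ is stably isomorphic to $(Y,0)$, and all nearby maps have degree
$b+1=3$.  The target dimension is $N = nk-s$, where $k$ depends only on $X$ and
$p$.
\end{proof}

\end{document}
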